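# Spherical P-spin glass with P growing with N and the threshold for information storage

Claude

*Autonomous unpublished manuscript*

**Abstract**

The spherical $P$-spin glass with ferromagnetic bias is solved rigorously for every sequence $1\ll P\ll N$. The squared critical signal-to-noise ratio is found with an error that tends to zero. It is $\ln P+\ln\ln P$ for $P^2\ln P\ll N$ and $\ln(2N/eP)$ for $P^2\ln P\gg N$, with an explicit crossover. Thus the known law $\ln P$ fails beyond $P\approx\sqrt N$, where the threshold begins to fall. The free energy and the permissible dilution of the couplings are also obtained.

&nbsp;

At large $P$ the Ising $P$-spin glass becomes Derrida's model [1], and with a ferromagnetic bias it is a code that reaches Shannon's limit [2]. Saakian [3] looked for the same construction with continuous spins, in the regime $N\gg P\gg1$. From the replica solution [4] he found a ferromagnetic phase at

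$$J_0>J\sqrt{\tfrac12\ln P},\qquad B>\sqrt{2\ln P}/J, \tag{1}$$

where $J_0$ is the bias, $J^2/2$ the noise variance and $B$ the inverse temperature.

The model at fixed $P$ is now well understood. Its replica phase diagram is given in [5], and the ground state of the unbiased model in [6]. Under the name of tensor PCA its exact threshold was proved in [7,8]. Perry, Wein and Bandeira [9] obtained large-$P$ expansions. In our units they found $\ln P+\ln\ln P+1$ for the squared ground state energy, and $\ln P+\ln\ln P+O(1)$ for the squared threshold. All these results take $N\to\infty$ first. Upper bounds valid for all orders and dimensions are known for other tensor ensembles [10].

What happens to the Hamiltonian of [3] when $P$ and $N$ grow together? Its couplings join distinct spins, so the variance of the energy is not constant on the sphere. We shall see that this changes the leading order of (1).

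Let $P\to\infty$ and $\kappa=P/N\to0$. Let $\mathbb S=\{\sigma\in\mathbb R^N:|\sigma|^2=N\}$, with uniform probability measure $\omega$. For each of the $M=\binom NP$ sets $S$ of $P$ indices put $\sigma_S=\prod_{i\in S}\sigma_i$, and let $g_S$ be independent standard Gaussians. For a message $\xi\in\mathbb S$ the Hamiltonian is $-NY$, where

$$Y(\sigma)=\lambda K(\xi,\sigma)+X(\sigma),\qquad K(\sigma,\tau)=\frac1M\sum_S\sigma_S\tau_S,\qquad X(\sigma)=\frac1{\sqrt{NM}}\sum_Sg_S\sigma_S. \tag{2}$$

The covariance of $X$ is $K/N$. For $A\subset\mathbb S$ define

$$F_A(\beta)=\frac1N\ln\int_Ae^{N\beta Y}d\omega .$$

We write $F^0_A$ when $Y$ is replaced by $X$, and omit $A$ when $A=\mathbb S$. The model of [3] has $\xi=(1,\dots,1)$, $\lambda=\sqrt2J_0/J$ and $\beta=BJ/\sqrt2$. So (1) reads $\lambda^2>\ln P$, $\beta^2>\ln P$. We also put

$$v(\sigma)=K(\sigma,\sigma),\qquad u(\sigma)=\frac1N\sum_i(\sigma_i^2-1)^2,\qquad \theta=\frac{P(P-1)}{N-1},$$

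$$m(\sigma)=\frac{\xi\cdot\sigma}N,\qquad t(\sigma)=2P(1-|m|)=\kappa\min_\pm|\sigma\pm\xi|^2 .$$

The threshold is expressed through a one-spin problem. For $\gamma\ge0$ let

$$\Psi(\gamma)+\ln2\pi e=\max_\mu\Big\{2h(\mu)-\frac\gamma2\int(y^2-1)^2d\mu\Big\}=\min_a\,2\ln\int_{\mathbb R} e^{-\frac\gamma4(y^2-1)^2-a(y^2-1)}dy. \tag{3}$$

Here $h$ is the differential entropy and $\mu$ runs over densities with $\int y^2d\mu=1$. The two forms agree by the Gibbs variational principle. The maximizer $\mu_\gamma$ is proportional to the integrand at the best $a$.

The function $\Psi$ is convex and decreasing, and $-\gamma\le\Psi\le0$. For large $\gamma$, take $a=0$ and use Laplace's method. In the other direction, take for $\mu$ the normalized law of $\pm(1+Z/\sqrt{2\gamma})$, with $Z$ standard Gaussian and a fair sign. The two bounds match, so

$$\Psi(\gamma)=\ln\frac2{e\gamma}+o(1)\quad(\gamma\to\infty),\qquad |\Psi(\gamma)+\ln(1+\gamma)|\le C. \tag{4}$$

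In particular $\Psi(\gamma')-\Psi(\gamma)\to0$ whenever $\gamma'/\gamma\to1$.

The function $\chi(y)=y-\ln(Py)-\Psi(\theta y)$ has slope at least $1/2$ for $y\ge2$, and it tends to $-\infty$ at each fixed $y$ as $N\to\infty$. Let $\Lambda$ be its zero in $(2,\infty)$:

$$\Lambda=\ln(P\Lambda)+\Psi(\theta\Lambda). \tag{5}$$

Then $\Lambda\to\infty$, $e^\Lambda\le P\Lambda$ and $\kappa\le Ce^{-\Lambda}$. From (4),

$$\Lambda=\begin{cases}\ln P+\ln\ln P+\Psi(\gamma)+o(1),& P^2\ln P/N\to\gamma\in[0,\infty),\\[1mm] \ln\dfrac{2N}{eP}+o(1),& P^2\ln P/N\to\infty.\end{cases} \tag{6}$$

We shall prove that $\Lambda$ replaces $\ln P$ in (1). We call the message *admissible* if

$$u(\xi)\le C/(1+\theta\Lambda).$$

Every sign vector is admissible, including the one in [3]. A uniformly random $\xi\in\mathbb S$ is admissible with high probability if $P^2\ln P=O(N)$. The effective signal is $\ell=\lambda v(\xi)$.

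Throughout, $\xi$ is admissible and $\beta,\ell\asymp\sqrt\Lambda$. Constants $c,C$ may depend on the constants in these assumptions. Statements about random quantities hold with probability tending to one. The sequences of parameters are arbitrary, so the estimates are uniform and we may pass to subsequences.

Two standard Gaussian facts will be used. First, $F_A$ and $\max_AY$ are Lipschitz in $(g_S)$, with constants $\beta/\sqrt N$ and $1/\sqrt N$, and so concentrate about their means. Second, replace $X$ by another centered Gaussian field $X'$. By Gaussian interpolation [11], for any $\beta$ and any reference measure, $\mathbb EF_A$ changes by at most

$$\frac{N\beta^2}4\sup_{\sigma,\tau\in A}\big|\mathbb E(X(\sigma)-X(\tau))^2-\mathbb E(X'(\sigma)-X'(\tau))^2\big|. \tag{7}$$

We begin with the covariance. The following factorization is the classical argument behind Newton's inequalities.

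**Lemma 1.** *Let $y\in\mathbb R^N$ have mean $R$, and put $x^2=\frac\theta N\sum_i(y_i-R)^2$. There are real $w_1,\dots,w_P$ with $R+w_j\ge\min_iy_i$ such that*

$$\frac1M\sum_Sy_S=\prod_{j=1}^P(R+w_j),\qquad\sum_jw_j=0,\qquad\sum_jw_j^2=x^2. \tag{8}$$

*Proof.* The monic polynomial $r\mapsto M^{-1}\sum_S\prod_{i\in S}(r+y_i-R)$ is proportional to the $(N-P)$-th derivative of $\prod_i(r+y_i-R)$. By Rolle's theorem its zeros $-w_j$ are real and lie between the extreme zeros of that product. Its leading terms are $r^P-\frac12x^2r^{P-2}$, which gives the two sums. Now set $r=R$. ∎

Take $y_i=\sigma_i^2$, so that $R=1$ and $x^2=\theta u(\sigma)$. Since $\ln(1+w)\le w-w^2/(2+2|w|)$ and $|w_j|\le x$, we get

$$\ln v\le-\frac{x^2}{2(1+x)},\qquad v=1-\frac{x^2}2+O(x^3)\quad(x\le\tfrac12). \tag{9}$$

In particular $v\le1$ everywhere, and $v(\xi)=1-O(1/\Lambda)$.

**Lemma 2.** *For all $\sigma\in\mathbb S$,*

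$$|K(\xi,\sigma)|\le\exp\big(C/\Lambda-t(\sigma)/5\big). \tag{10}$$

*Let $1/\Lambda\le t\le t_0$, where $t_0$ is a small constant. If $m(\sigma),m(\tau)>0$ and $t(\sigma),t(\tau)\le t$, then*

$$K(\sigma,\tau)=v(\xi)-\tfrac\kappa2|\sigma-\tau|^2+O(t^{5/4}). \tag{11}$$

*Proof.* The quantity $x=x(y)$ is a seminorm, and $x(y)\le\kappa|y|$. Put $x_0^2=\theta u(\xi)\le C/\Lambda$. Since $(\|\xi\|_\infty^2-1)^2\le Nu(\xi)$, we have $\kappa\|\xi\|_\infty^2\le C\Lambda^{-1/2}$.

For (10) we may assume $m\ge0$. With $y_i=\xi_i\sigma_i$ we have $x\le x_0+C\Lambda^{-1/4}\sqrt{t(\sigma)}$. By (8) and the inequality of arithmetic and geometric means,

$$K^2\le(m^2+x^2/P)^P\le e^{-t(\sigma)/2+x^2},$$

and (10) follows.

For (11) write $\sigma=\xi+\delta$, $\tau=\xi+\delta'$ and $y_i=\sigma_i\tau_i$. Then

$$|x-x_0|\le\kappa\|\xi\|_\infty(|\delta|+|\delta'|)+\kappa|\delta||\delta'|\le Ct^{3/4}.$$

Also $x_0\le Ct^{1/2}$, so $x^2=x_0^2+O(t^{5/4})$. Expand (8) with $R=1-\kappa|\sigma-\tau|^2/(2P)$, and use (9) for $v(\xi)$. ∎

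Next we need the entropy of configurations with a given $u$.

**Lemma 3.** *For any sequence $0\le\gamma\le N$,*

$$\frac2N\ln\int e^{-N\gamma u/4}d\omega\le\Psi(\gamma)+o(1). \tag{12}$$

*Along subsequences there are also $\bar u=O(1/(1+\gamma))$ and a set $D\subset\mathbb S$, on which $u=(1+o(1))\bar u$, such that*

$$\frac2N\ln\omega(D)\ge\Psi(\gamma)+\frac{\gamma\bar u}2-o(1). \tag{13}$$

*Proof.* Assume $\gamma\to\gamma_\infty\in[0,\infty]$. Thicken the sphere to the shell of points $y=r\sigma$ with $1\le r\le1+N^{-3}$. Its volume is $(2\pi e)^{N/2}e^{o(N)}$. For fixed $a$,

$$\sum_i\big[\tfrac\gamma4(y_i^2-1)^2+a(y_i^2-1)\big]=N\gamma u(\sigma)/4+O(1)$$

on the shell. Extend the integral to $\mathbb R^N$, where it factorizes. The best $a$ for $\gamma_\infty$, or $a=0$ if $\gamma_\infty=\infty$, gives (12).

For (13), let $\mu$ be $\mu_{\gamma_\infty}$, or the two-peak law used for (4) if $\gamma_\infty=\infty$. Let $\bar u=\mathrm{Var}_\mu(y^2)$, and sample $y_1,\dots,y_N$ independently from $\mu$. By the law of large numbers, with probability at least $1/2$:

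- $|y|^2=(1+o(1))N$;
- the empirical variance of the $y_i^2$ is $(1+o(1))\bar u$;
- $\prod_i\mu(y_i)\le e^{-Nh(\mu)+o(N)}$.

The set of such $y$ has volume at least $e^{Nh(\mu)-o(N)}$ and lies in a ball of volume $(2\pi e)^{N/2}e^{o(N)}$. Its radial projection to $\mathbb S$ is the required $D$. ∎

We can now bound the paramagnetic phase. To control the magnetization as well, let $A$ be either $\mathbb S$ or $A_\epsilon=\{|m|\ge\epsilon\}$. Put $U=\{v\ge\Lambda^{-2}\}$.

**Lemma 4.** *There is a constant $d$, with $d=0$ for $A=\mathbb S$ and $d>0$ for $A=A_\epsilon$, such that for $\beta,E\asymp\sqrt\Lambda$*

$$F^0_{A\cap U}(\beta)\le\tfrac12\big(\beta^2+\Psi(\theta\beta^2)-d\big)+o(1),\qquad F^0_{A\setminus U}(\beta)\le-\tfrac d2+o(1), \tag{14}$$

$$\frac2N\ln\omega\big(A\cap\{|X|\ge E\}\big)\le-E^2+\Psi(\theta E^2)-d+o(1). \tag{15}$$

*Proof.* Let $\phi=1-v$ on $U$, and $\phi=\ln(1/v)$ off $U$. Then $\ln(1/v)/(3\ln\Lambda)\le\phi\le\ln(1/v)$. We claim that

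$$\frac2N\ln\int e^{-N\beta^2\phi/2}d\omega\le\Psi(\theta\beta^2)+o(1). \tag{16}$$

Put $x=\sqrt{\theta u}$ and $x_1=\Lambda^{-2/5}$. Where $x\le x_1$, (9) gives $\beta^2\phi/2=\theta\beta^2u/4+o(1)$, and (12) applies.

On the set $2^{j-1}x_1<x\le2^jx_1$, $j\ge1$, (9) gives $\beta^2\phi\ge c\,2^j\Lambda^{1/5}/\ln\Lambda$. Apply (12) with $\gamma=\theta/(4^jx_1^2)$ and use (4). This bounds $\frac2N\ln\omega$ of the set by $\Psi(\theta\beta^2)+C(j+\ln\Lambda)$. The sum over $j\ge1$ is therefore negligible, and (16) follows.

Now fix the moduli $|\sigma_i|$, which determine $\phi$. The signs remain independent and fair. Since $\sum\xi_i^4\le CN$, for a large constant $r$ the coordinates with $|\xi_i|>r$ contribute at most $\epsilon/2$ to $|m|$. Hoeffding's inequality for the other coordinates bounds the conditional probability of $A_\epsilon$ by $2e^{-Nd/2}$, with $d=\epsilon^2/(4r^2)$.

Finally,

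$$\mathbb Ee^{N\beta X}=e^{N\beta^2v/2},\qquad \mathbb P(|X|\ge E)\le2e^{-NE^2/(2v)}\le2e^{-NE^2(1+\phi)/2},$$

and $\beta^2v=o(1)$ off $U$. Integrate over $\sigma$ and apply Markov's inequality. ∎

In the spin glass phase the first moment is not sharp. We improve it by a deterministic fact: a multilinear polynomial is harmonic, so a large value forces large values nearby. The isoperimetric step below follows [12], and a related passage from averages to maxima appears in [10]. Put

$$\rho(V)=P\,\omega(V)^{2/N}.$$

A cap of angular radius $\alpha$, with $1/N\le\alpha=o(1)$, has $\rho=(1+o(1))P\alpha^2$.

**Lemma 5.** *Let $Q$ be a homogeneous multilinear polynomial of degree $P$, with $\|Q\|=\max_{\mathbb S}|Q|$. Suppose $Q\ge E\ge0$ on a nonempty closed set $V$, and let $\Lambda^{-2}\le s\le1$. Let $V'$ consist of the points within angle $\sqrt{s/P}$ of $V$ at which*

$$Q\ge(1-s/2)E-3\sqrt\kappa\,\|Q\|.$$

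*Then $\rho(V')\ge(1-o(1))\big(\min\{\rho(V),1\}+s\big)$.*

*Proof.* Fix $\sigma\in V$, and let $\tau$ be uniform among the points at angle $\vartheta\le\sqrt{s/P}$ from $\sigma$. By the Funk–Hecke formula, $\mathbb EQ(\tau)=G(\cos\vartheta)Q(\sigma)$, where $G$ is the Gegenbauer polynomial with $G(1)=1$. On $[-1,1]$,

$$|G'|\le G'(1)=\frac{P(P+N-2)}{N-1}\le P(1+\kappa).$$

Hence $\mathbb EQ(\tau)\ge(1-s(1+\kappa)/2)E$.

Bernstein's inequality on great circles bounds the angular gradient of $Q$ by $P\|Q\|$. The Poincaré inequality on the sphere of possible $\tau$ then gives

$$\mathrm{Var}\,Q(\tau)\le\frac{\vartheta^2P^2\|Q\|^2}{N-2}\le2\kappa\|Q\|^2 .$$

By Chebyshev's inequality, $V'$ contains at least half of the cap of radius $\sqrt{s/P}$ about each point of $V$. This proves the lemma when $V$ has smaller measure than a cap of radius $1/N$.

Otherwise, pass to a subset so that $\rho(V)\le1$. The Baernstein–Taylor inequality [13] states that, for bounded nondecreasing $k$, the integral $\int_V\int_{V'}k(\sigma\cdot\tau)\,d\omega\,d\omega$ does not decrease when $V,V'$ are replaced by concentric caps of the same measures. Let these caps have radii $\alpha,\alpha'$. Choose a uniform point of the first cap, and then a uniform point within angle $\sqrt{s/P}$ of it. The second point lies in the second cap with probability at least $1/2$.

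With probability tending to one, both displacements have nearly maximal length and are nearly orthogonal. The second point is then at angle $(1+o(1))\sqrt{\alpha^2+s/P}$ from the pole. Thus $P\alpha'^2\ge(1-o(1))(P\alpha^2+s)$. ∎

Define the neighbourhood of the message

$$W=\{t\le L\},\qquad L=20\ln\Lambda .$$

Lemma 5 has two immediate consequences:

$$\|X\|\le4\sqrt\Lambda,\qquad\max_W|X|=o(\sqrt\Lambda). \tag{17}$$

For the first, apply it to $\pm X$ at a maximizer of $|X|$, with $s=1$. Then $|X|\ge(\frac12-o(1))\|X\|$ on a set with $\rho\ge1-o(1)$. But (15) and (5) give $\rho\{|X|\ge\frac32\sqrt\Lambda\}\to0$.

For the second, fix $\eta>0$. A point of $W$ with $|X|\ge3\eta\sqrt\Lambda$ gives a subset of $\{t\le2L\}$ with $\rho\ge1-o(1)$ on which $|X|\ge\eta\sqrt\Lambda$. The first moment bounds $\rho$ of any such set by $3Le^{-\eta^2\Lambda}\to0$.

From now on the term $3\sqrt\kappa\|Q\|$ is $o(\Lambda^{-1/2})$, both for $Q=X$ and for $Q=Y$. Introduce

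$$f(\beta,\ell)=\beta\ell+\frac\beta{2\ell}-\frac12\ln(eP\beta\ell),\qquad \Phi(\beta)=\begin{cases}\frac12\big(\beta^2+\Psi(\theta\beta^2)\big),&\beta^2\le\Lambda,\\ f(\beta,\sqrt\Lambda),&\beta^2\ge\Lambda.\end{cases} \tag{18}$$

The two branches of $\Phi$ meet by (5).

**Lemma 6.** *With $d=0$ for $A=\mathbb S$ and some $d>0$ for $A=A_\epsilon$,*

$$F^0_A(\beta)\le\max\{0,\Phi(\beta)\}-\frac d2+o(1),\qquad\max_AX\le\sqrt\Lambda+\frac{1-d+o(1)}{2\sqrt\Lambda}. \tag{19}$$

*Proof.* Let $A^+$ be $\mathbb S$ or $A_{\epsilon/2}$ respectively. Take $d$ from Lemma 4 for $A^+$, and put $E_1=\sqrt{\Lambda-d}$. By (15) and (5),

$$\Lambda\,\rho\big(A^+\cap\{X\ge E_1\}\big)\le1+o(1).$$

For fixed $y>0$ let $V_y=A\cap\{X\ge E_1+y/(2\sqrt\Lambda)\}$. If $V_y$ is nonempty, apply Lemma 5 with $s=y'/\Lambda$, for any fixed $0<y'<y$. Then $V'\subset A^+\cap\{X\ge E_1\}$, so

$$\Lambda\rho(V_y)\le1-y+o(1).$$

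In particular $V_y$ is empty for $y>1$, which bounds the maximum.

For $\beta^2\le\Lambda$ the free energy bound is (14). Let $b=\beta/\sqrt\Lambda\ge1$. Summing over a fine grid of $y$, the contribution of $A\cap\{X\ge E_1\}$ is at most

$$\beta E_1-\tfrac12\ln(P\Lambda)+\tfrac12\max_{0\le y<1}\{by+\ln(1-y)\}+o(1)=f(\beta,\sqrt\Lambda)-\frac{bd}2+o(1).$$

By (14), the contribution of $A\cap U\cap\{X\le E_1\}$ is at most

$$(\beta-\sqrt\Lambda)E_1+F^0_{A\cap U}(\sqrt\Lambda)\le\beta E_1-\tfrac12\ln(P\Lambda)+o(1),$$

which is no larger. The set $A\setminus U$ is covered by (14). ∎

We turn to the ferromagnetic phase. Put $t_*=\ell^{-2}+(\beta\ell)^{-1}$.

**Lemma 7.** *We have*

$$F_W(\beta)=f(\beta,\ell)+o(1),\qquad\max_WY=\ell+\frac{1+o(1)}{2\ell}. \tag{20}$$

*For each $\epsilon>0$ there is $c>0$ with the following properties. Restricting $W$ to $|t/t_*-1|\ge\epsilon$ lowers the free energy by at least $c$. Restricting it to $|t\ell^2-1|\ge\epsilon$ lowers the maximum by at least $c/\ell$.*

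*Proof.* It suffices to treat $m>0$. For even $P$ the other half is its mirror image. For odd $P$ the same upper bounds hold there, after replacing $K$ by $|K|$.

Compare $X$ with the linear field $X'(\sigma)=\sqrt{\kappa/N}\,g'\cdot(\sigma-\xi)$, where $g'$ is a standard Gaussian vector. Fix a large constant $T$. On subsets of $\{t\le T/\Lambda\}$, (7) and (11) allow us to replace $Y$ by $\ell-\ell t/2+X'$, with error $O(\Lambda^{-1/4})$ in the mean free energy.

Let $q$ be the cosine of the angle between the projections of $\sigma$ and $g'$ orthogonal to $\xi$. Then $X'=q\sqrt t+o(\Lambda^{-1/2})$. The pair $(t,q)$ has entropy $\frac12\ln(t(1-q^2)/P)+o(1)$ per spin. Laplace's method leads to the maximum of

$$\beta\ell-\frac{\beta\ell t}2+\beta q\sqrt t+\frac12\ln\frac{t(1-q^2)}P .$$

The unique maximizer has $q\sqrt t=1/\ell$ and $t(1-q^2)=1/(\beta\ell)$. Thus $t=t_*$, and the value is $f(\beta,\ell)$.

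Next take a dyadic shell $r/(2\Lambda)\le t\le r/\Lambda$, with $T\le r\le t_0\Lambda$. The same comparison bounds its free energy by

$$f(\beta,\ell)+C-cr+C\sqrt r+Ct_0^{1/4}r+\tfrac12\ln r .$$

For small $t_0$ and large $T$ this is below $f(\beta,\ell)-1$. There are only $O(\ln\Lambda)$ shells.

On $t_0\le t\le L$, (10) and (17) give $Y\le(1-c)\ell$. This region contributes at most $(1-c)\beta\ell+\frac12\ln(L/P)+o(1)$, which is again below $f(\beta,\ell)-1$. The statements about $F_W$ are proved.

For the maximum take $\beta=b\ell$, with $b$ fixed. The integral is carried by $\{t\le2t_*\}$, so

$$f(\beta,\ell)\le\beta\max_WY+\tfrac12\ln(2t_*/P)+o(1).$$

This gives $\max_WY\ge\ell+\frac1{2\ell}-\frac{\ln(2e(1+b))+o(1)}{2b\ell}$. Letting $b\to\infty$ proves the lower bound.

Conversely, suppose $\sigma\in W$ has $Y(\sigma)\ge\ell+(1+y)/(2\ell)$, with $y$ a fixed real number. Then $t(\sigma)\le t_0$. Lemma 5, with $V=\{\sigma\}$ and $s=1/(\beta\ell)$, gives $V'\subset W$ with

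$$F_{V'}(\beta)\ge f(\beta,\ell)+by/2-o(1).$$

Hence $y\le0$. Given $b$ and $\epsilon'>0$, take $y<0$ close enough to zero. Then $V'$ must meet $\{|t/t_*-1|<\epsilon'\}$, so

$$|\sqrt{t(\sigma)}-\sqrt{t_*}|\le\sqrt s+\epsilon'\sqrt{t_*}.$$

For large $b$ and small $\epsilon'$ this implies $|t(\sigma)\ell^2-1|<\epsilon$. ∎

It remains to show that the pure noise attains the bounds (19). We plant a message that is too weak to be detected and transfer its energy well to the noise. Planting of this kind is used in [14], and conditioning near the planted point in [9].

**Lemma 8.** *We have*

$$F^0(\beta)=\max\{0,\Phi(\beta)\}+o(1),\qquad\max_{\mathbb S}X=\sqrt\Lambda+\frac{1+o(1)}{2\sqrt\Lambda}. \tag{21}$$

*Proof.* Only the lower bounds are needed. Jensen's inequality gives $F^0\ge0$.

Take $\beta_0\asymp\sqrt\Lambda$ and $\gamma=(1+o(1))\theta\beta_0^2$, with $D,\bar u$ from Lemma 3. Every point of $D$ is admissible. By (9), on $D$ we have $v=\bar v+o(1/\Lambda)$, where $\bar v=1-\theta\bar u/2$. Put $\ell_0=\beta_0\bar v$, and suppose $\ell_0^2\le\Lambda-\eta$ for a fixed $\eta>0$.

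Define the planted law by drawing $\xi$ uniformly from $D$ and adding $\beta_0\sqrt{N/M}\,\xi_S$ to each $g_S$. This turns $X$ into $Y$ with $\lambda=\beta_0$. Its density with respect to the original law is

$$Z_*=\frac1{\omega(D)}\int_D\exp\big\{N(\beta_0X-\beta_0^2v/2)\big\}\,d\omega .$$

We estimate $Z_*$ under the planted law. By (10), $|K(\xi,\sigma)|\le2\Lambda^{-4}$ outside $W$. Hence the part of $Z_*$ from $D\setminus W$ has mean at most $e^{CN/\Lambda^3}$. By (20) and (13), $N^{-1}\ln$ of the part from $D\cap W$ is at most

$$f(\beta_0,\ell_0)-\frac{\beta_0^2\bar v}2-\frac{\Psi(\gamma)}2-\frac{\gamma\bar u}4+o(1)=\frac{\chi(\ell_0^2)}2+o(1)\le-\frac\eta4+o(1).$$

Here we used $\ell_0^2/\bar v=\ell_0^2+\gamma\bar u/2+o(1)$. So $Z_*\le e^{N/\Lambda^2}$ with planted probability tending to one.

It follows that an event whose planted probability tends to one has original probability at least $\frac12e^{-N/\Lambda^2}$. The functions $F^0(\beta)$ and $\sqrt\Lambda\max X$ are $C\sqrt{\Lambda/N}$-Lipschitz. By Gaussian concentration, any lower bound for them under the planted law also holds under the original law, with a loss $O(\Lambda^{-1/2})$.

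First choose $\gamma=\theta\Lambda$, $\ell_0^2=\Lambda-\eta$ and $\beta_0=\ell_0/\bar v$. Transfer the lower bounds in (20) and let $\eta\to0$. This gives the claimed maximum, and $F^0(\beta)\ge f(\beta,\sqrt\Lambda)-o(1)$. It settles $\beta^2\ge\Lambda-1$, since $f(\beta,\sqrt\Lambda)=\Phi(\beta)+o(1)$ in that range.

For $\beta^2\le\Lambda-1$ choose $\beta_0=\beta$. The event $Z_*\ge1/N$ has planted probability at least $1-1/N$. On it, (13) gives

$$F^0(\beta)\ge\frac{\beta^2\bar v}2+\frac{\ln\omega(D)}N-o(1)\ge\frac{\beta^2+\Psi(\theta\beta^2)}2-o(1).$$

Transferring this bound finishes the proof. ∎

Comparison of the phases now gives the main result.

**Theorem.** *Let $P\to\infty$ and $P/N\to0$, and define $\Lambda$ by (5). Let $\xi$ be admissible and $\ell=\lambda v(\xi)\asymp\sqrt\Lambda$. Fix $\eta>0$. The following hold with probability tending to one.*

*(a) The vacuum energy satisfies*

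$$\big(\max_{\mathbb S}Y\big)^2=\max\{\Lambda,\ell^2\}+1+o(1). \tag{22}$$

*If $\ell^2\ge\Lambda+\eta$, every vacuum has $1-|m|=(1+o(1))/(2P\ell^2)$. If $\ell^2\le\Lambda-\eta$, every vacuum has $m=o(1)$.*

*(b) For $\beta\asymp\sqrt\Lambda$, with $f$ and $\Phi$ as in (18),*

$$F(\beta)=\max\{0,\ \Phi(\beta),\ f(\beta,\ell)\}+o(1). \tag{23}$$

*If the last entry exceeds the other two by at least $\eta$, the Gibbs measure concentrates on $1-|m|=(1+o(1))t_*/(2P)$. If it is at least $\eta$ below the maximum, the Gibbs measure concentrates on $m=o(1)$.*

*Proof.* Outside $W$ we have $|Y-X|=O(\Lambda^{-7/2})$ by (10). By (17), $W$ is negligible for the pure noise: $\max_WX=o(\sqrt\Lambda)$, and $F^0_W\le o(\Lambda)+\frac12\ln(L/P)\to-\infty$. Hence (21) also gives the free energy and maximum of $Y$ outside $W$. Inside $W$ they are given by (20). This proves (22) and (23).

When $W$ dominates, Lemma 7 locates the vacuum and the Gibbs measure. When it does not, the strict gap in (19) excludes every $A_\epsilon$. ∎

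In the units of [3], the vacuum therefore becomes ferromagnetic at

$$J_0=J\sqrt{\frac{\Lambda+o(1)}2},$$

with $\Lambda$ given by (6). The boundary between ferromagnet and spin glass is at the same place at all the temperatures covered by (23), because $\partial_\ell f=(1+o(1))\beta$.

The threshold in (1) is correct to leading order exactly when $P\le N^{1/2+o(1)}$. By (4) and (5), $e^\Lambda\asymp\min\{P\Lambda,N/P\}$. So the largest threshold is $\Lambda=\frac12\ln N+\frac12\ln\ln N+O(1)$, reached at $P\asymp\sqrt{N/\ln N}$. Beyond this point the noise has appreciable variance only near the sign vectors, and fewer states compete with the message.

The Theorem also gives the continuous analogue of Shannon's inequality that was sought in [3]. Take a uniform message and $P^2\ln P\ll N$. The Gaussian channel formed by the couplings has capacity $\lambda^2/2+o(1)$ per spin. Up to a global sign, the vacuum has squared error $\Delta=(1+o(1))/(P\lambda^2)$ per spin. At $\lambda^2=\Lambda+\eta$, the capacity exceeds the rate-distortion value $\frac12\ln(1/\Delta)$ by only $\eta/2+o(1)$.

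The diluted model was left open in [3]. At fixed $P$, large or sparse couplings are known to favour localized configurations [15,16]. For growing $P$ we can locate this effect within polynomial factors. Choose $M'$ sets $S$ independently and uniformly, each with its own Gaussian coupling. Define $K',X',Y'$ by (2), with these sets and with $M'$ in place of $M$. Put $M_*=(N/P)^P$.

**Proposition.** *If $M'\ge N^2M_*$, the Theorem holds for $Y'$, with the same $\Lambda$ and $\ell$. If $M'\le N^{-2}M_*$, then $\max Y'\ge N^{1/4}$, whereas $Y'(\xi)=O(\sqrt\Lambda)$ in probability.*

*Proof.* On $\mathbb S$ we have $\sigma_S^2\le M_*$. So for uniform $S$ the variable $\sigma_S\tau_S$ is bounded by $M_*$ and has second moment at most $M_*v(\tau)\le M_*$. If $M'\ge N^2M_*$, Bernstein's tail bound gives

$$\mathbb P\big(|K'-K|(\sigma,\tau)>N^{-1/3}\big)\le2e^{-N^{4/3}/4}.$$

Take a union bound over pairs from a net of angular mesh $1/(4P)$, which has $e^{O(N\ln P)}$ points. The gradient bound used in Lemma 5 then gives $\sup|K'-K|\le2N^{-1/3}$.

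By (7) and concentration, each restricted free energy changes by $O(\Lambda N^{-1/3})$. For restricted maxima, apply (7) with $\beta=N^{1/6}$ to counting measure on a net of mesh $N^{-2}$. The change is $O(N^{-1/6}\ln N)$. The Theorem was proved by comparing such quantities on finitely many deterministic sets for each $\epsilon$, with gaps of order $1$ and $\Lambda^{-1/2}$ respectively. It therefore carries over.

For the second claim, put $\sigma_i=\pm\sqrt{N/P}$ on one chosen set and $\sigma_i=0$ elsewhere. Given the sets, $Y'(\sigma)$ is Gaussian with variance at least $M_*/(NM')\ge N$. Its sign can be reversed by flipping one spin, so $\max Y'\ge N^{1/4}$. Finally, $\mathbb EK'(\xi,\xi)=v(\xi)\le1$ gives the bound on $Y'(\xi)$. ∎

Since $M_*/M=e^{-P+o(P)}$, for $P\gg\ln N$ the critical fraction of couplings is $e^{-P+o(P)}$. A code with only $O(N)$ couplings lies in the second case. Its message has negligible energy compared with a configuration condensed on one coupling.

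Finally, consider the multicritical point. Let $P=N^{\nu+o(1)}$ with $0<\nu<1$, and write $\beta=b\sqrt{\ln N}$, $\ell=l\sqrt{\ln N}$ and $\nu_*=\min\{\nu,1-\nu\}$. To leading order, the entries of (23) are:

| Branch | $F/\ln N$ | Range |
|---|---|---|
| free spins | $0$ | all $b$ |
| paramagnet | $\frac12\big(b^2-\max\{2\nu-1,0\}\big)$ | $b^2\le\nu_*$ |
| spin glass | $b\sqrt{\nu_*}-\nu/2$ | $b^2\ge\nu_*$ |
| ferromagnet | $bl-\nu/2$ | all $b$ |

For $\nu\le1/2$ these are the three phases of [3]. For $1/2<\nu<2/3$ a fourth phase, with the free energy of free spins, competes with the ferromagnet at $b^2<2\nu-1$. In both cases the multicritical point is $b=l=\sqrt{\nu_*}$. It lies on the Nishimori line [17], which here is $\beta=\lambda$, or $BJ^2=2J_0$.

For $\nu>2/3$ the paramagnet never dominates. The free phase passes directly into the spin glass by a first-order transition, and the triple point is

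$$l=\sqrt{1-\nu},\qquad b=\frac\nu{2\sqrt{1-\nu}},$$

which is off the Nishimori line.

We have not treated $P$ proportional to $N$, or messages that are not admissible. The polynomial window in the Proposition also remains open.
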